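# The sharp integral means bound for the hyperbolic dimension of functions with arbitrary logarithmic tracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer proved that a meromorphic function with a Hölder logarithmic tract has hyperbolic dimension at least an integral means exponent Θ. We remove the Hölder hypothesis and replace Θ by an exponent Θ\* ≥ Θ, also defined by integral means. We show that Θ\* is exactly the limiting dimension of hyperbolic sets near infinity, and the dimension of the sufficiently slowly escaping points. For every entire function f in class 𝓑, the hyperbolic dimension of f(λz) tends to Θ\* as λ → 0. We construct entire functions of finite order with one tract for which Θ\* lies strictly between Θ and the convergence exponent of the transfer operator.

## 1. Introduction

### Setting

Let $f:\mathbb C\to\hat{\mathbb C}$ be transcendental meromorphic, with Julia set $J(f)$. A *hyperbolic set* is a compact $K\subset\mathbb C$ such that $f(K)\subset K$ and $|(f^n)'|>1$ on $K$ for some $n$. The supremum of the Hausdorff dimensions of these sets is $\operatorname{HypDim}(f)$. We write $f_\lambda(z)=f(\lambda z)$.

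A *logarithmic tract* is a component of $f^{-1}(\{R_0<|w|<\infty\})$ on which $f$ is a universal covering. Let $\Omega=\bigcup_j\Omega_j$ be a nonempty, finite or countable, union of distinct tracts with the same $R_0$. If $f$ is in the class $\mathcal B$ of transcendental entire functions with bounded singular set, we may take $\Omega=\{|f|>R_0\}$.

Since tracts are simply connected, $\overline\Omega$ contains no pole. After increasing $R_0$ and conjugating by a dilation, we assume that $0\notin\overline\Omega$ and $R_0=1$. There are then conformal maps $\varphi_j:\mathbb H=\{\operatorname{Re}\xi>0\}\to\Omega_j$ with $f\circ\varphi_j=\exp$. Put
$$\Phi_j=\log\varphi_j,\qquad u_j=\log|\varphi_j|,\qquad \rho_j=|\Phi_j'|=|\varphi_j'/\varphi_j| .$$
We omit $j$ when discussing one tract. For a single tract define
$$b(t)=\limsup_{T\to\infty}\frac{\log\int_{-T}^T\rho(1+iy)^t\,dy}{\log T},\qquad \Theta=\sup\{t>0:b(t)>0\}.$$
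For any $\Omega$ define
$$\theta=\inf\Big\{t>0:\sum_j\int_{\mathbb R}\rho_j(1+iy)^t\,dy<\infty\Big\}\in[0,\infty].$$

The number $\Theta$ extends the exponent of Mayer [M]. His exponent is the zero of
$$\beta_\infty(t)-t+1=\limsup_{T\to\infty}\frac1{\log T}\log\int_{\kappa T<|y|<T}\Big(\frac{|\varphi'(1+iy)|}{\operatorname{diam}\Omega_T}\Big)^tdy,$$
where $0<\kappa<1$ and $\Omega_T=\varphi(\{0<\operatorname{Re}\xi<2T,\ |\operatorname{Im}\xi|<T\})$. In this integral we always have $|\varphi|\le C\operatorname{diam}\Omega_T$, so $b(t)\ge\beta_\infty(t)-t+1$. For a Hölder tract the definition also gives $|\varphi|\ge c\operatorname{diam}\Omega_T$, and $\beta_\infty(t)-t+1$ is strictly decreasing [M]. Summing over scales shows that in this case both $\Theta$ and $\theta$ equal Mayer's exponent.

### Previous results

- Barański, Karpińska and Zdunik [BKZ] proved $\operatorname{HypDim}(f)>1$ whenever $f$ has a logarithmic tract.
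- Mayer [M] proved $\operatorname{HypDim}(f)\ge\Theta$ if the tract is Hölder. Mayer and Zdunik [MZ] showed that equality can occur.
- Mayer and Urbański [MU] developed the thermodynamic formalism for $t>\Theta$. They assume disjoint type, finitely many tracts, a geometric condition and "negative spectrum". Under these assumptions $\Theta=\theta$.
- DeZotti and Rempe-Gillen [DR] introduced the *eventual hyperbolic dimension*
$$\operatorname{edim}_{\rm hyp}(f)=\lim_{R\to\infty}\sup\{\dim K:K\subset\{|z|>R\}\text{ hyperbolic}\}.$$
They computed it for certain Poincaré functions. For $f\in\mathcal B$ they bounded it above by their *vanishing exponent*, which equals $\theta$ for the union of all tracts (by (2.1) and Lemma 5 below).
- Bergweiler, Cui and Wang [BCW], extending [UZ], showed that the dimension of the non-escaping part of $J(f_\lambda)$ tends to 1 as $\lambda\to0$, with an explicit rate. They assume that $f\in\mathcal B$ has finitely many tracts and "regular logarithmic transform", which gives $\rho_j(\xi)=O(1/|\xi|)$. For small $\lambda$ this dimension is $\operatorname{HypDim}(f_\lambda)$, by [R1].

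### New results

We localise the integral means according to the sizes of both $f(z)$ and $z$. Let $W_0=(-\infty,2)$ and $W_n=[2^n,2^{n+1})$ for $n\ge1$. For $t>0$ and integers $m,n\ge0$ set
$$A_t(m,n)=\sum_j\int_{\{y\,:\,u_j(2^m+iy)\in W_n\}}\rho_j(2^m+iy)^t\,dy .$$
This is the integral of $|zf'/f|^{1-t}\,|dz|/|z|$ over the part of the level curve $\log|f|=2^m$ in $\Omega$ where $\log|z|\in W_n$. Define
$$\Lambda(t)=\sup_{p\ge1}\ \sup_{m_0,\dots,m_p=m_0}\Big(\prod_{i=0}^{p-1}A_t(m_i,m_{i+1})\Big)^{1/p},\qquad \Theta_*=\inf\{t>0:\Lambda(t)<\infty\}.$$
No iterate of $f$ enters this definition.

**Theorem 1.** *If $f$ has a logarithmic tract, with no assumption on its geometry, then*
$$\operatorname{HypDim}(f)\ge\Theta_*\ge\Theta\ge1 .$$

The next theorem shows that $\Theta_*$ is the optimal bound.

**Theorem 2.** *Let $\Omega$ be any union of tracts as above.*

*(a) If $\Lambda(t)=\infty$, then for all $\lambda\ne0$ and $R>0$ the map $f_\lambda$ has a hyperbolic set in $\lambda^{-1}\Omega\cap\{|z|>R\}$ of dimension strictly greater than $t$.*

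*(b) $\displaystyle\lim_{R\to\infty}\sup\{\dim K:K\subset\Omega\cap\{|z|>R\}\text{ hyperbolic for }f\}=\Theta_*$.*

*(c) For every sequence $r_n\to\infty$, the set*
$$\{z\in J(f):\ f^n(z)\in\Omega\text{ for all }n,\ \ f^n(z)\to\infty,\ \ |f^n(z)|\le r_n\text{ for large }n\}$$
*has dimension at least $\Theta_*$. Equality holds if $r_n$ tends to infinity slowly enough.*

*(d) If $f\in\mathcal B$ and $\Omega$ is the union of all its tracts, then*
$$\lim_{\lambda\to0}\operatorname{HypDim}(f_\lambda)=\inf_{\lambda\neq0}\operatorname{HypDim}(f_\lambda)=\operatorname{edim}_{\rm hyp}(f)=\Theta_* .$$

By (b), $\Theta_*$ does not depend on the normalisation. Part (d) determines the limit studied in [UZ, BCW] for every $f\in\mathcal B$, though it gives no rate. For $f\in\mathcal B$, the lower bound 1 for slowly escaping points is due to Bergweiler and Peter [BP]. It is remarked in [DR] that the whole escaping set has dimension at least $\operatorname{edim}_{\rm hyp}(f)$.

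Neither of the previously known exponents can replace $\Theta_*$ in Theorem 2.

**Theorem 3.** *For each $0<s<1/2$ there is $f\in\mathcal B$, of finite order and with exactly one tract, such that*
$$\Theta=1,\qquad\Theta_*=1+s,\qquad\theta=\frac1{1-s}.$$
*In particular $\operatorname{edim}_{\rm hyp}(f)<\theta$, and $\operatorname{HypDim}(f_\lambda)<\theta$ for small $\lambda$.*

For Hölder tracts, Mayer's theorem can be read as $\operatorname{HypDim}\ge\Theta$ or as $\operatorname{HypDim}\ge\theta$. Thus the first reading holds for all tracts, and the second does not.

The following criteria make $\Theta_*$ easier to use.

**Proposition 4.**

*(a) $\Lambda(1)=\infty$ and $\Theta_*\le\theta$.*

*(b) If $\Lambda(t)<\infty$, then $A_t(0,n)=O(2^{3tn})$, and $\int_{-T}^T\rho_j(1+iy)^tdy=O((\log T)^{3t})$ for each $j$.*

*(c) For a single tract, $1\le\Theta\le\Theta_*$.*

*(d) Let $q>0$. If $\rho_j\le Cu_j^{-q}$ for all $j$ at those points of $\operatorname{Re}\xi=1$ where $u_j\ge2$, then $\theta\le(1+3/q)\Theta_*$. If such a bound holds for every $q$, then $\Theta_*=\theta$.*

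In particular, the case $t=1$ of Theorem 2(a) recovers the theorem of [BKZ].

We use the logarithmic coordinates of [EL]. The lower bounds come from iterated function systems, as in [BKZ, M], but ours pass through several widely separated scales. The example uses Cauchy integrals in the spirit of [R2]. Apart from elementary function theory, the proofs need only Koebe's theorems [P] and the mass distribution principle [F].

## 2. Localised integral means

Each $\varphi_j$ is univalent and omits 0, and each $\Phi_j$ is univalent. Koebe's one-quarter theorem and Bieberbach's inequality, transferred to $\mathbb H$, give
$$\rho_j(\xi)\le\frac2{\operatorname{Re}\xi},\qquad\Big|\frac{\Phi_j''}{\Phi_j'}(\xi)\Big|\le\frac3{\operatorname{Re}\xi}.\tag{2.1}$$
So if $\xi$ and $\xi'$ are joined by a path with $\int|d\xi|/\operatorname{Re}\xi\le\ell$, then
$$|\Phi_j(\xi)-\Phi_j(\xi')|\le2\ell,\qquad\rho_j(\xi)\le e^{3\ell}\rho_j(\xi').\tag{2.2}$$
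Also $A_{t+\varepsilon}\le2^\varepsilon A_t$. Hence $\Lambda(t)$ is finite for $t>\Theta_*$ and infinite for $t<\Theta_*$.

Fix $t>0$ and write $A=A_t$. For an interval $E\subset\mathbb R$, let $E^{[r]}$ be its closed $r$-neighbourhood. Put
$$I(x,E)=\sum_j\int_{u_j(x+iy)\in E}\rho_j(x+iy)^tdy,\qquad \Sigma(\xi,E)=\sum_{j,k\,:\,u_j(\xi+2\pi ik)\in E}\rho_j(\xi+2\pi ik)^t .$$
Thus $A(m,n)=I(2^m,W_n)$.

**Lemma 5.** *Let $x,x'\ge1$ and $\ell=|\log(x/x')|$.*

*(a) $I(x,E)\le e^{3t\ell}I(x',E^{[2\ell]})$.*

*(b) If $x'\le x$, then $I(x,E)\le e^{12t}I(x',E^{[2\ell+2]})$.*

*(c) If $\operatorname{Re}\xi=x$, then $\Sigma(\xi,E)\le CI(x,E^{[7]})$ and $I(x,E)\le C\Sigma(\xi,E^{[7]})$, where $C=C(t)$.*

*(d) Every $A(m,n)$ is finite. For fixed $n$ it vanishes for all large $m$.*

*(e) There is $N_0\ge5$ such that $A_t(m,n)>0$ and $A_1(m,n)\ge2^n$ whenever $m\ge N_0$ and $n\ge m-1$.*

*Proof.* Part (a) is (2.2) on horizontal segments. Part (c) is (2.2) on the vertical segments of length $2\pi$ centred at the points $\xi+2\pi ik$.

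(b) We use the standard averaging estimate for Bloch functions, familiar from Makarov's martingale method. Let $J=[y_1,y_2]$ have length $x$. Put $h=\log\Phi_j'$ and $H(r)=x^{-1}\int_Jh(r+iy)\,dy$ for $0<r\le x$. Join $r+iy_1$ to $r+iy_2$ through $x+iy_1$ and $x+iy_2$. By (2.1),
$$|H'(r)|=\frac{|h(r+iy_2)-h(r+iy_1)|}x\le\frac{6\log(x/r)+3}x .$$
The right side has integral 9 over $(0,x)$. Moreover $|h(x+iy)-H(x)|\le3$ for $y\in J$. By Jensen's inequality,
$$\rho_j(x+iy)^t\le e^{12t}e^{t\operatorname{Re}H(x')}\le\frac{e^{12t}}x\int_J\rho_j(x'+iv)^tdv\qquad(y\in J).\tag{2.3}$$
If $u_j(x+iy)\in E$ for some $y\in J$, then $u_j(x'+iv)\in E^{[2\ell+2]}$ for all $v\in J$. Partition $\mathbb R$ into intervals of length $x$, integrate (2.3), and sum.

(d) The equation $f(z)=e^{2^m}$ has finitely many solutions in a bounded set, so (c) gives finiteness. The second assertion holds because $f$ is bounded on bounded subsets of $\Omega$.

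(e) Fix one tract. By (2.2), $u(2^m)\le u(1)+2m<2^{m-1}$ for large $m$. Also $u(2^m+iy)\to\infty$ as $y\to\infty$. Indeed, a finite limit point of $\varphi(2^m+iy)$ would satisfy $1<|f|<\infty$ and so lie in the tract, which is impossible as $\varphi$ is a homeomorphism. Thus $y\mapsto u(2^m+iy)$ crosses $W_n$. Since $|\partial_yu|\le\rho$, the claim follows. ∎

## 3. Cycles

A *path* of length $p\geq1$ is a sequence $m_0,\dots,m_p$ of nonnegative integers. Its *weight* is $\prod_iA(m_i,m_{i+1})$. It is a *cycle* if $m_p=m_0$. By Lemma 5(e), if $N\ge N_0$, any two integers in $[N,\infty)$ are joined by a path of positive weight in $[N,\infty)$.

Suppose $\Lambda(t)\le M$, where $1\le M<\infty$. Remove cycles from a path until no vertex is repeated. This shows that for each finite set $F$ there is $C_F$ such that
$$\text{every path of length }p\text{ in }F\text{ has weight at most }C_FM^p.\tag{3.1}$$

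Passing from $(f,\Omega)$ to $(f_\lambda,\lambda^{-1}\Omega)$ leaves $\rho_j$ unchanged and replaces $u_j$ by $u_j-\log|\lambda|$. Let $A^\lambda$ be the resulting matrix. Define $\Lambda^\lambda_N(t)$ like $\Lambda(t)$, but using $A^\lambda$ and only cycles in $[N,\infty)$.

**Lemma 6.** *If $\Lambda(t)=\infty$, then $\Lambda_N^\lambda(t)=\infty$ for all $N$ and all $\lambda\ne0$.*

*Proof.* Suppose $\Lambda^\lambda_N(t)\le M$ with $1\le M<\infty$. We may increase $N$ so that it exceeds the number $N_0$ for $f_\lambda$. The *reduced weight* of a path of length $p$ will be $M^{-p}$ times its $A^\lambda$-weight. Cycles in $[N,\infty)$ have reduced weight at most 1.

Let $S(m)=\{m-1,m,m+1\}$ for $m>N$, and $S(m)=\{N\}$ for $m\le N$. We claim that there is $c>0$ with the following property: for all $m,n$ and every $m'\in S(m)$, some path in $[N,\infty)$ from $m'$ to $S(n)$ has reduced weight at least $cA(m,n)$.

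We have $|m-m'|\le N$. For all $n$ beyond some $n_0\ge N$,
$$W_n^{[2N]}-\log|\lambda|\subset W_{n-1}\cup W_n\cup W_{n+1}.$$
For these $n$, Lemma 5(a) gives $A(m,n)\le3\cdot2^{3tN}\max_{n'\in S(n)}A^\lambda(m',n')$, so a path of length one suffices. For $n\le n_0$, only finitely many triples $(m,n,m')$ have $A(m,n)>0$, by Lemma 5(d). For each of them choose any connecting path of positive weight. This proves the claim.

Now take a cycle $m_0,\dots,m_p$ of $A$-weight $w$. Applying the claim $p$ times, we find from each element of $S(m_0)$ a path back to $S(m_0)$ of reduced weight at least $c^pw$. As $S(m_0)$ is finite, some of these paths concatenate to a cycle. Hence $c^pw\le1$, and so $\Lambda(t)\le1/c$. ∎

**Proof of Proposition 4.** (a) By Lemma 5(e), $A_1(n,n)\ge2^n$ for large $n$. By Lemma 5(b), $A_t(m,n)\le e^{12t}I(1,\mathbb R)$ for all $m,n$, so $\Theta_*\le\theta$.

(b) Let $n$ be large and $S=\{n-1,n,n+1\}$. By Lemma 5(a), for each $m\in S$ there is $m'\in S$ with
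$$A(0,n)\le3\cdot2^{3t(n+1)}A(m,m').$$
The map $m\mapsto m'$ has a cycle, so $A(0,n)\le3\cdot2^{3t(n+1)}\Lambda(t)$. Summing over $n$ gives $I(1,(-\infty,X])=O(X^{3t})$.

For $|y|\le T$, the path from $1$ to $1+iy$ through $T$ and $T+iy$ gives $u_j(1+iy)\le u_j(1)+4\log T+2$. The second assertion follows.

(c) By (b), $b(t)=0$ for $t>\Theta_*$, so $\Theta\le\Theta_*$.

Since $f$ is bounded on bounded subsets of $\Omega$, we have $u(x)\to\infty$ as $x\to+\infty$. So $\int_1^\infty\rho(x)\,dx=\infty$. For each $\varepsilon>0$ there are therefore arbitrarily large $T$ with $\rho(T)\ge T^{-1-\varepsilon}$. By (2.3),
$$\int_0^T\rho(1+iy)^tdy\ge e^{-12t}\,T\rho(T)^t.$$
Thus $b(t)\ge1-t$, and $\Theta\ge1$.

(d) Let $t>\Theta_*$ and $t'>(1+3/q)t$. By (b), $A_{t'}(0,n)=O(2^{-qn(t'-t)}2^{3tn})$. This is summable in $n$, so $\theta\le t'$. ∎

## 4. Lower bounds

### Inverse branches

For $m\ge5$ let
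$$Q_m=\{2^{m-1}\le\operatorname{Re}\xi\le2^{m+2},\ |\operatorname{Im}\xi|\le8\}.$$
Let $m,n\ge5$. Consider the finitely many pairs $(j,k)$ occurring in $\Sigma(2^m,W_n^{[7]})$. Keep those with $k$ in one residue class modulo 3, chosen to carry at least a third of the sum. For each such pair put
$$g(\xi)=\Phi_j(\xi+2\pi ik)+2\pi il,$$
where $l\in\mathbb Z$ is chosen so that $|\operatorname{Im}g(2^m)|\le\pi$. Call this family $G(m,n)$. Its members satisfy $f(e^{g(\xi)})=e^\xi$.

By (2.2) with $\ell=2$, we have $|g(\xi)-g(2^m)|\le4$ on $Q_m$. Hence $g(Q_m)\subset Q_n$. By (2.1), $|g'|\le1/8$ on $Q_m$. The sets $\exp g(Q_m)=\varphi_j(Q_m+2\pi ik)$ are pairwise disjoint, because $6\pi>16$. So the compact sets $g(Q_m)$ have mutual distances at least some $d(m,n)\in(0,1]$.

For distinct $\xi,\xi'\in Q_m$, the disc with centre $\xi$ and radius $|\xi-\xi'|/8$ lies in $\mathbb H$ and omits $\xi'$. Koebe's one-quarter theorem and (2.2) give
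$$|g(\xi)-g(\xi')|\ge w(g)|\xi-\xi'|,\qquad w(g):=e^{-6}|g'(2^m)|/32.\tag{4.1}$$
By Lemma 5(c), there is $c_1=c_1(t)>0$ such that
$$Z(m,n):=\sum_{g\in G(m,n)}w(g)^t\ge c_1A(m,n).\tag{4.2}$$

### Limit sets

Let $m_0,m_1,\ldots\ge5$ satisfy $A(m_{i+1},m_i)>0$ for all $i$. Write $G_i,Z_i,d_i$ for $G,Z,d$ at $(m_{i+1},m_i)$. Each sequence $(g_i)\in\prod G_i$ determines the single point of $\bigcap_ng_0\circ\dots\circ g_{n-1}(Q_{m_n})$, and distinct sequences give distinct points. These points form a compact set $\Xi$, and $\dim\exp\Xi=\dim\Xi$. For $z\in\exp\Xi$ and all $i$,
$$f^i(z)\in\Omega\cap\exp Q_{m_i},\qquad|(f^i)'(z)|\ge8^i|f^i(z)|/|z|.\tag{4.3}$$

**Lemma 7.** *If $\inf_id_i^{\,t}Z_0\cdots Z_{i-1}>0$, then $\dim\Xi\ge t$.*

*Proof.* Let $\mu$ be the measure on $\Xi$ obtained by choosing the $g_i$ independently, with probabilities $w(g_i)^t/Z_i$. Let $\xi\in\Xi$ have code $(g_i)$, and let $r>0$. Take the least $i$ with $w(g_0)\cdots w(g_{i-1})d_i\le r$.

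By (4.1), a point whose code first differs from that of $\xi$ at a place $l<i$ is at distance at least $w(g_0)\cdots w(g_{l-1})d_l>r$ from $\xi$. Hence
$$\mu(D(\xi,r))\le\prod_{l<i}\frac{w(g_l)^t}{Z_l}\le\frac{r^t}{d_i^{\,t}Z_0\cdots Z_{i-1}}\le Cr^t .$$
The mass distribution principle gives the result. ∎

**Proof of Theorem 2(a).** By Lemma 6, the hypothesis also holds for $f_\lambda$, so we may assume $\lambda=1$. By the same lemma, for any $N\geq5$ there is a cycle in $[N,\infty)$, of some length $p$, with weight greater than $c_1^{-p}$. Let $(m_i)$ run periodically through this cycle in reverse order.

By (4.2), $Z_0\cdots Z_{p-1}>1$. With the same finite families $G_i$, this inequality persists for some exponent $t'>t$. Lemma 7, with exponent $t'$, gives $\dim\Xi\ge t'$.

Periodicity gives $f^p(\exp\Xi)\subset\exp\Xi$. By (4.3), $K=\bigcup_{i<p}f^i(\exp\Xi)$ is a hyperbolic set in $\Omega\cap\{\log|z|\ge2^{N-1}\}$, and $\dim K>t$. ∎

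**Proof of Theorem 1.** Apply Theorem 2(a) for every $t<\Theta_*$, and use Proposition 4(c). ∎

**Proof of the lower bound in Theorem 2(c).** Let $t<\Theta_*$. For each $\nu\ge1$ choose, as above, a cycle $C_\nu$ in $[N_0+\nu,\infty)$ along which the product of the numbers $Z$ exceeds 1. Choose a path $P_\nu$ of positive weight in $[N_0+\nu,\infty)$ from the base vertex of $C_{\nu+1}$ to that of $C_\nu$.

Read all these paths in reverse. Let $(m_i)$ run $q_1$ times through $C_1$, then through $P_1$, then $q_2$ times through $C_2$, and so on. Choose $q_\nu$ inductively, so large that:

1. $d_i^{\,t}Z_0\cdots Z_{i-1}\ge1$ for every step $i$ in $P_\nu$ or in the first pass through $C_{\nu+1}$. The same then holds in all later passes through $C_{\nu+1}$.
2. $\exp(2^{m+2})\le\min(r_i,i)$ for all $i\ge q_\nu$ and all vertices $m$ of $P_\nu$ and $C_{\nu+1}$.

By Lemma 7, $\dim\exp\Xi\ge t$. By (4.3), each $z\in\exp\Xi$ has its orbit in $\Omega$, escapes to infinity, and satisfies $|f^i(z)|\le\min(r_i,i)$ for large $i$. For such $i$,
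$$\frac{|(f^i)'(z)|}{1+|f^i(z)|^2}\ge\frac{8^i}{2i|z|}.$$
So $z\in J(f)$ by Marty's criterion. ∎

## 5. Upper bounds

One covering estimate, uniform in $\lambda$, gives all the remaining assertions of Theorem 2.

**Lemma 8.** *Let $\tau>\Theta_*$. There are $x_*>0$ and a nondecreasing function $\Delta:[1,\infty)\to(0,\infty)$ with the following property. Let $0<|\lambda|\le1$, $a=-\log|\lambda|$ and $x_0=\max(x_*,a/2)$. Then for all $Y\geq1$ and $p\ge1$, the set*
$$E_\lambda(Y,p)=\{z:\ f_\lambda^i(z)\in\lambda^{-1}\Omega\text{ and }x_0+1\le\log|f_\lambda^i(z)|\le Y\text{ for }0\le i\le p\}$$
*has a cover $(U_l)$ with $\sum_l(\operatorname{diam}U_l)^\tau\le\Delta(Y)2^{-p}$.*

*Proof.* Write $\tau=t+\varepsilon$ with $t>\Theta_*$ and $\varepsilon>0$. The quantities $A,I,\Sigma$ are taken with exponent $t$. The constants $C,C'$ below are independent of $\lambda,x_*,Y,p$.

Call $n$ *relevant* if $2^{n+1}>x_0$. Then $a<2^{n+2}$. Take $x_*\ge6$ so large that $2n+17\le2^{n-2}$ for all relevant $n$. For relevant $m,n$ put
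$$B(m,n)=\sup_{\operatorname{Re}\xi\in W_m}\Sigma(\xi,W_n-a),\qquad S(n)=\begin{cases}\{n-1,n,n+1\}&\text{if }2^n>4a,\\ \{0,1,\dots,n+1\}&\text{if }2^n\le4a.\end{cases}$$

*Step 1: for every $m'\in S(m)$ there is $n'\in S(n)$ with*
$$B(m,n)\le C(n+2)A(m',n').\tag{5.1}$$
Let $x\in W_m$ and $\ell=|\log(x/2^{m'})|$. If $|m'-m|\le1$, then $\ell\le\log4$, and we use Lemma 5(c) and (a). Otherwise $m'<m$ and $2^m\le4a<2^{n+4}$. Then $\ell\le n+4$, and we use Lemma 5(c) and (b). In both cases
$$B(m,n)\le C\,I\big(2^{m'},(W_n-a)^{[2n+17]}\big).$$
The interval on the right lies in $(-\infty,2^{n+2})$. If $2^n>4a$, it lies in $[2^{n-1},2^{n+2})$. So it is covered by the $W_{n'}$ with $n'\in S(n)$. Since $S(n)$ has at most $n+2$ elements, (5.1) follows.

*Step 2: summing over backward orbits.* Fix $\xi_0$. Consider all chains
$$\xi_i=\Phi_{j_i}(\xi_{i-1}+2\pi ik_i)-\log\lambda\quad(1\le i\le p),\qquad x_0\le\operatorname{Re}\xi_i\le Y+1\quad(0\le i\le p).$$
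The *derivative* of a chain is $\prod_i\rho_{j_i}(\xi_{i-1}+2\pi ik_i)$.

Fix relevant $n_0,\dots,n_p$, and consider the chains with $\operatorname{Re}\xi_i\in W_{n_i}$ for all $i$. By (2.1), the sum of the $\tau$-th powers of their derivatives is at most
$$\prod_{i=1}^p2^{\varepsilon(1-n_{i-1})}B(n_{i-1},n_i).$$
Start with $n_0'=n_0$ and apply (5.1) successively. This produces a path $(n_i')$ in a finite set that depends only on $Y$. By (3.1) and the inequality $2^{\varepsilon(n_p-n_0)}\le(Y+1)^\varepsilon$, the product is at most
$$\Delta_1(Y)\prod_{i=1}^pC'(n_i+2)2^{-\varepsilon n_i}$$
for a nondecreasing function $\Delta_1$.

Enlarge $x_*$ so that the sum of $C'(n+2)2^{-\varepsilon n}$ over all $n$ with $2^{n+1}>x_*$ is at most $1/2$. Summing over $n_1,\dots,n_p$, we see that all chains together contribute at most $\Delta_1(Y)2^{-p}$.

*Step 3: the cover.* Cover $\{x_0+1\le\operatorname{Re}\xi\le Y,\ |\operatorname{Im}\xi|\le\pi\}$ by $O(Y)$ unit discs. Let $z\in E_\lambda(Y,p)$. One of these discs, $D(\xi_0,1)$, contains a logarithm of $f_\lambda^p(z)$. Pull $D(\xi_0,2)$ back along the orbit of $z$, using maps $\xi\mapsto\Phi_j(\xi+2\pi ik)-\log\lambda$.

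These maps are $\frac12$-Lipschitz on $\{\operatorname{Re}\xi\ge4\}$. So all the pull-backs are defined and univalent, and the successive images of $\xi_0$ form a chain as in Step 2. Let $U$ be the exponential of the final image of $D(\xi_0,1)$. This set contains $z$ and depends only on the chain. By Koebe's distortion theorem, $\operatorname{diam}U$ is at most $Ce^Y$ times the derivative of the chain. Step 2 completes the proof. ∎

**Proof of Theorem 2(b).** The lower bound follows from (a). Let $\tau>\Theta_*$. A hyperbolic set in $\Omega\cap\{\log|z|\ge x_*+1\}$ lies in $E_1(Y,p)$ for some $Y$ and all $p$. By Lemma 8, its dimension is at most $\tau$. ∎

**Proof of equality in Theorem 2(c).** Let $\Delta_l$ be the function in Lemma 8 for $\tau_l=\Theta_*+1/l$. Choose a nondecreasing sequence $Y_n\to\infty$ so slowly that, for each $l$, we have $\Delta_l(Y_n)\le n$ for large $n$. Suppose $r_n\le e^{Y_n}$, and fix $l$.

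For each $z$ in the set in (c), there is $k$ with $f^k(z)\in\bigcap_pE_1(Y_{k+p},p)$. This intersection has dimension at most $\tau_l$, since $(k+p)2^{-p}\to0$. As $f$ is locally conformal on $\Omega$, the set in (c) is contained in countably many conformal images of subsets of these intersections. Its dimension is thus at most $\tau_l$ for every $l$. ∎

**Proof of Theorem 2(d).** Here $\Omega=\{|f|>1\}$. Every hyperbolic set in $\{|z|>1\}$ therefore lies in $\Omega$, and (b) gives $\operatorname{edim}_{\rm hyp}(f)=\Theta_*$. By (a), $\operatorname{HypDim}(f_\lambda)\ge\Theta_*$ for all $\lambda\neq0$.

Choose $c>0$ with $\Omega\subset\{|z|>c\}$. If $|\lambda|<c$, then $f_\lambda$ maps $D(0,c/|\lambda|)$ into the closed unit disc, and hence into itself. So this disc lies in the Fatou set. Points outside $\lambda^{-1}\Omega$ are mapped into it, and therefore
$$J(f_\lambda)\subset\lambda^{-1}\Omega\subset\{\log|z|>a+\log c\}.$$
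Given $\tau>\Theta_*$, we have $a+\log c\ge\max(x_*,a/2)+1$ for small $\lambda$. Then each hyperbolic set of $f_\lambda$ lies in $\bigcap_pE_\lambda(Y,p)$ for some $Y$. By Lemma 8, $\operatorname{HypDim}(f_\lambda)\le\tau$. ∎

## 6. Proof of Theorem 3

The tract will resemble a half-plane with a sequence of thin fjords attached. Fix $0<s<1/2$, and for $k\geq1$ put
$$\alpha=1/s,\qquad p_k=e^{k^s},\qquad c_k=p_{k+1}-p_k,\qquad\delta_k=k^{s-1},\qquad L=L(\zeta)=\log(e+|\zeta|).$$
Then $c_k\asymp\delta_kp_k$, $c_{k+1}\asymp c_k$, $p_{k+1}\asymp p_k$, and $\sum_{p_k\ge T}c_k/p_k^2\lesssim1/T$. Implied constants may depend on $s$ and $t$.

### Step 1: a conformal map

On $\mathbb H$ define, with principal logarithms,
$$\psi(\zeta)=\zeta+\sum_kc_k\log\Big(1+\frac{\zeta^2}{p_k^2}\Big),\qquad\psi'(\zeta)=1+\sum_kc_k\Big(\frac1{\zeta-ip_k}+\frac1{\zeta+ip_k}\Big).$$
We have $\operatorname{Re}\psi'>1$, and $\psi(\zeta)\to0$ as $\zeta\to0$. Integrating along segments shows that $\psi$ is univalent and $|\psi(\zeta)|\ge|\zeta|$.

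Let $\operatorname{Re}\zeta\ge1/2$. Since $\psi(\bar\zeta)=\overline{\psi(\zeta)}$, we state the estimates for $\operatorname{Im}\zeta\ge0$. Choose $k=k(\zeta)$ so that $p_k$ is nearest to $\operatorname{Im}\zeta$. Then $p_k\lesssim|\zeta|$, and $|\zeta-ip_l|\gtrsim c_l$ for $l\ne k$.

Call $l$ *near* if $p_l<2|\zeta|$. There are $O(L^\alpha)$ near indices. The remaining indices together contribute $O(|\zeta|)$ to $\psi$, $O(1)$ to $\psi'$, and $O(1/|\zeta|)$ to $\psi''$. Every fraction $c_l/(\zeta\pm ip_l)$ other than $c_k/(\zeta-ip_k)$ is $O(1)$. Hence
$$\psi'(\zeta)=\frac{c_k}{\zeta-ip_k}+O(L^\alpha).\tag{6.1}$$

Next we show that
$$|\psi(\zeta)|\asymp|\zeta|.\tag{6.2}$$
For near $l$, factoring $1+\zeta^2/p_l^2$ gives $|\log(1+\zeta^2/p_l^2)|\lesssim h(p_l)$, where
$$h(p)=1+\log^+\frac{|\zeta|}p+\log^+\frac{|\zeta|}{|\zeta-ip|}.$$
If $l\ne k$, then $h(p_l)\lesssim h(p)$ on $[p_l,p_{l+1}]$. These terms therefore contribute $\lesssim\int_0^{C|\zeta|}h(p)\,dp\lesssim|\zeta|$. If $k$ is near, its term is $\lesssim c_kL\lesssim p_kL/\log p_k\lesssim|\zeta|$, because $\delta_k\le k^{-s}$. This proves (6.2).

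By (6.1) and $|\psi'|\ge1$, we have $c_l/|\zeta\pm ip_l|\lesssim L^\alpha|\psi'(\zeta)|$ for every $l$. Thus
$$|\psi''/\psi'|\lesssim|\zeta|^{-1}+L^\alpha\sum_{l\text{ near}}|\zeta-ip_l|^{-1}.$$
For each fixed $a\ge1$ and all $T\ge2$, integration gives
$$\int_{-T}^T|\psi''/\psi'|(a+iy)\,dy\le C_a(\log T)^{2\alpha+1}.\tag{6.3}$$

### Step 2: an entire function

Let $q=2\alpha+3$, $\omega(\zeta)=(\log(\zeta+e))^{-q}$ and $N_z(\zeta)=\psi'(\zeta)/(\psi(\zeta)-z)$. For $a\ge1$ and $z\notin\psi(a+i\mathbb R)$ put
$$v_a(z)=-\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}e^\zeta(\omega N_z)'(\zeta)\,d\zeta .$$

We first show that this integral converges absolutely, with a bound independent of $z$, provided
$$z\notin\psi(\{|\operatorname{Re}\zeta-a|<1/2\}).\tag{6.4}$$
On the strip $|\operatorname{Re}\zeta-a|\le1/4$, Koebe's theorem gives $|\psi-z|\ge|\psi'|/16\ge1/16$. In particular $|N_z|\le16$ there. Let $V$ be the part of this strip where $|\operatorname{Im}\zeta|\le T+1$. By (6.2), $\psi(V)$ has diameter $O(T)$. The sub-mean value inequality and the univalence of $\psi$ give
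$$\int_{-T}^T|N_z(a+iy)|^2dy\lesssim\iint_V|N_z|^2=\iint_{\psi(V)}\frac{d\operatorname{area}(w)}{|w-z|^2}\le C_a\log T .$$
Since $N_z'=N_z\psi''/\psi'-N_z^2$, this and (6.3) give
$$\int_{-T}^T|N_z'(a+iy)|\,dy\le C_a(\log T)^{2\alpha+1}.$$
Also $|\omega|\asymp L^{-q}$ and $|\omega'|\lesssim L^{-q-1}/|\zeta|$. So the range $2^n\le|y|<2^{n+1}$ contributes $O(n^{-2})$ to the integral. Hence $|v_a(z)|\le C_a$ under (6.4).

The point $z=0$ satisfies (6.4). For $z$ in a bounded set, $|N_z|\le2|N_0|$ when $|\zeta|$ is large. The same estimates therefore show that the integral converges locally uniformly off $\psi(a+i\mathbb R)$, so $v_a$ is holomorphic there.

By Koebe's theorem $|N_0|\le2$ on $\operatorname{Re}\zeta\ge1$, and $\omega\to0$ at infinity. Integration by parts gives
$$v_a(z)=\lim_{T\to\infty}\frac1{2\pi i}\int_{a-iT}^{a+iT}e^\zeta\omega(\zeta)N_z(\zeta)\,d\zeta .$$
Let $a<a'$, and let $z$ lie on neither curve. By the residue theorem, $v_{a'}(z)-v_a(z)$ equals $e^\zeta\omega(\zeta)$ if $z=\psi(\zeta)$ with $a<\operatorname{Re}\zeta<a'$, and equals 0 otherwise. In particular $v_{a'}=v_a$ on $\{|z|<a\}$. Thus $f_0=\lim_{a\to\infty}v_a$ is entire.

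Every $z$ satisfies (6.4) for $a=1$ or for $a=2$, and $e^\zeta\omega(\zeta)$ is bounded for $0<\operatorname{Re}\zeta\le2$. Consequently there is $C_0$ such that
$$|f_0(\psi(\zeta))-e^\zeta\omega(\zeta)|\le C_0\quad(\zeta\in\mathbb H),\qquad|f_0|\le C_0\quad\text{off }\psi(\mathbb H).\tag{6.5}$$
By (6.2) and (6.5), $f_0$ is transcendental. It has finite order, since $|f_0(z)|\le e^{|z|}+C_0$.

### Step 3: its tract

Write $e^\zeta\omega(\zeta)=e^{P(\zeta)}$, where $P(\zeta)=\zeta-q\log\log(\zeta+e)$. Note that $\operatorname{Re}P(\zeta)<\operatorname{Re}\zeta$. Take $x_0$ large, so that in particular $|P'-1|\le1/10$ for $\operatorname{Re}\zeta>x_0$.

For $\operatorname{Re}\xi>x_0$, the map $\zeta\mapsto\xi+q\log\log(\zeta+e)$ is a contraction of $\{\operatorname{Re}\zeta\ge\operatorname{Re}\xi\}$. Hence $P$ maps $U=\{\zeta\in\mathbb H:\operatorname{Re}P(\zeta)>x_0\}$ conformally onto $\{\operatorname{Re}\xi>x_0\}$. Put $x_1=x_0+2$. For $x_0$ large, (6.5) gives
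$$f_0(\psi(P^{-1}(\xi)))=e^{\xi+\eta(\xi)}\quad(\operatorname{Re}\xi>x_0),\qquad|f_0|<e^{x_1}\quad\text{off }\psi(U),$$
where $\eta$ is holomorphic and $|\eta|\le1/10$.

By Cauchy's estimate, $|\eta'|\le1/10$ for $\operatorname{Re}\xi>x_0+1$. So for $\operatorname{Re}\xi>x_1$ the equation $\chi+\eta(\chi)=\xi$ has a unique solution $\chi(\xi)$, again by contraction. Set
$$f=e^{-x_1}f_0,\qquad\sigma(\xi)=P^{-1}(\chi(\xi+x_1)),\qquad\varphi=\psi\circ\sigma .$$
Then $\varphi$ maps $\mathbb H$ conformally onto $\{|f|>1\}$, and $f\circ\varphi=\exp$. So $f\in\mathcal B$, and $f$ has exactly one tract. By construction,
$$|\sigma'-1|\le\tfrac12,\qquad\operatorname{Re}\sigma(\xi)\ge\operatorname{Re}\xi+1,\qquad|\sigma(\xi)-\xi|\lesssim1+\log L(\xi).\tag{6.6}$$
In particular $|\varphi|\ge1$, so our normalisation holds.

Let $\operatorname{Re}\xi\ge1$ and $\zeta=\sigma(\xi)$. Suppose $\operatorname{Im}\zeta\ge0$; the other case is the same with $-ip_k$ in place of $ip_k$. By (6.1), (6.2) and (6.6), with $k=k(\zeta)$,
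$$u(\xi)=\log|\xi|+O(1),\qquad\frac1{|\xi|}\lesssim\rho(\xi)\lesssim\frac{\delta_k}{|\zeta-ip_k|}+\frac{L(\xi)^\alpha}{|\xi|}.\tag{6.7}$$
If $p_k<|\zeta|/2$, the main term in (6.1) is $O(1)$. So the term containing $\delta_k$ is needed only when $p_k\asymp|\xi|$. For large $k$, (6.1) also gives
$$\rho(\xi)\gtrsim\frac{\delta_k}{|\zeta-ip_k|}\qquad\text{if }|\zeta-ip_k|\le\sqrt{p_k}.\tag{6.8}$$

### Step 4: the three exponents

Let $t>1$, $x=2^m$, $X=2^n$ and
$$\gamma=\frac{1-(1-s)t}s .$$
The sum of $\delta_k^t$ over the indices with $k^s\asymp X$ is of order $X^\gamma$.

*Upper estimate.* At points $\xi=x+iy$ with $u(\xi)\in W_n$, we have $L(\xi)\asymp X$ and $|\xi|\gtrsim\max(x,e^X)$. Only indices with $k^s\asymp X$ are needed in (6.7). By (6.6), $\int_{\mathbb R}|\sigma(x+iy)\pm ip_k|^{-t}dy\lesssim x^{1-t}$. Hence, for all $m,n\ge0$,
$$A_t(m,n)\lesssim x^{1-t}X^\gamma+X^{\alpha t}\max(x,e^X)^{1-t}.\tag{6.9}$$

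*Lower estimate.* Let $n$ be large and $x\lesssim\log X$. Suppose $1.2X\le k^s\le1.8X$ and $|y-p_k|\le1$. Then $u(x+iy)\in W_n$, and $|\sigma(x+iy)-ip_k|\lesssim\log X$ by (6.6). These intervals of $y$ are disjoint, so (6.8) gives
$$A_t(m,n)\gtrsim X^\gamma(\log X)^{-t}.\tag{6.10}$$

*The values of $\theta$ and $\Theta$.* Take $m=0$. By (6.9) and (6.10), $\sum_nA_t(0,n)$ converges if $\gamma<0$ and diverges if $\gamma>0$. Thus $\theta=1/(1-s)$.

For every $t>1$, (6.7) and (6.9) bound $\int_{-T}^T\rho(1+iy)^tdy$ by a power of $\log T$. So $\Theta\le1$, and Proposition 4(c) gives $\Theta=1$.

*The value of $\Theta_*$.* Let $t>1+s$. Then $\gamma<s$ and $\max(x,e^X)^{1-t}\le x^{-s}e^{-(t-1-s)X}$. So (6.9) gives
$$A_t(m,n)\le C\,2^{s(n-m)}.$$
The powers of 2 cancel around any cycle. Hence $\Lambda(t)\le C$.

Now let $1<t<1+s$, and let $n$ be large. On the segment $\{X+iy:|y|\le X\}$ we have $\rho\gtrsim1/X$ and $u=\log X+O(1)$. These values of $u$ meet at most two of the intervals $W_m$. So there is $m$ with $2^m\asymp\log X$ and $A_t(n,m)\gtrsim X^{1-t}$. By (6.10),
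$$A_t(m,n)A_t(n,m)\gtrsim X^{\gamma+1-t}(\log X)^{-t}=X^{(1+s-t)/s}(\log X)^{-t}\longrightarrow\infty .$$
Thus $\Lambda(t)=\infty$, and $\Theta_*=1+s$.

Since $1+s<1/(1-s)$, the last assertion of Theorem 3 follows from Theorem 2(d). ∎
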